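\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\X}{\Sigma_{\rho,\underline{\alpha}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\hh}{\widetilde{h}}

\title{GREEN POTENTIALS AND A SHORT EXISTENCE PROOF FOR SINGULAR LIOUVILLE EQUATIONS ON COMPACT SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{description}
\item[Abstract.]
Carlotto and Malchiodi proved that a Liouville equation on a closed surface, with Dirac sources of weights in $(-1,0)$, is solvable at every non-singular value of the parameter for which the weighted space of formal barycenters is not contractible. We give a short, self-contained proof of their theorem. The improved Moser--Trudinger inequality, the energy estimate for the test functions and the deformation of sublevels each follow in a few lines from Jensen's inequality and the Green function. The proof uses no sharp functional inequality, no stratification, no bubbles and no flow.
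\end{description}

\section{Introduction}

Prescribing the Gaussian curvature of a surface with cone points leads to an elliptic equation with an exponential nonlinearity and Dirac sources \cite{tr}. Equations of the same type describe vortices in self-dual gauge theories \cite{bt}. Let $(\Sigma,g)$ be a closed connected surface of unit area, $h$ a smooth positive function, $p_1,\dots,p_m$ distinct points, and $\underline{\alpha}=(\alpha_1,\dots,\alpha_m)\in(-1,0)^m$. For $\rho>0$ we consider
\begin{equation}\label{sing}
-\Delta_g u=\rho\left(\frac{he^{2u}}{\int_\Sigma he^{2u}\,dV_g}-1\right)-2\pi\sum_{j=1}^m\alpha_j(\delta_{p_j}-1).
\end{equation}
Let $G(\cdot,y)$ be the solution of $-\Delta_gG(\cdot,y)=\delta_y-1$ with zero mean, and put $G_p=-2\pi G(\cdot,p)$. The function $u=v+\sum_j\alpha_jG_{p_j}$ solves \eqref{sing} exactly when
\begin{equation}\label{mod}
-\Delta_g v=\rho\left(\frac{\hh e^{2v}}{\int_\Sigma\hh e^{2v}\,dV_g}-1\right),
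\qquad \hh=h\,e^{2\sum_j\alpha_jG_{p_j}}.
\end{equation}
This equation is variational, but for large $\rho$ its functional is unbounded from below. The following objects, introduced in \cite{cm}, describe how it becomes very negative.

\begin{definition}
Set $\chi(p_j)=1+\alpha_j$, and $\chi(x)=1$ at all other points. For a finite set $J\subset\Sigma$ let $\chi(J)=\sum_{x\in J}\chi(x)$, and call $J$ \emph{admissible} if $4\pi\chi(J)<\rho$. The \emph{weighted space of formal barycenters} $\X$ consists of the probability measures whose support is an admissible set. The set of \emph{singular values} is
\[
\mathfrak S=\{4\pi\chi(J):\ J\subset\Sigma\text{ finite and nonempty}\}.
\]
\end{definition}

We give $\X$ the topology of weak convergence of measures. By the Ascoli--Arzel\`a theorem this is also the topology induced by $C^1(\Sigma,g)^*$. The empty space counts as non-contractible.

\begin{thm}[Carlotto--Malchiodi \cite{cm}]\label{main}
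Let $\underline\alpha\in(-1,0)^m$ and $\rho\in(0,\infty)\setminus\mathfrak S$. If $\X$ is not contractible, then \eqref{sing} has a solution $u=v+\sum_j\alpha_jG_{p_j}$, where $v$ solves \eqref{mod} and belongs to $C^\gamma(\Sigma,g)$ for all $0\le\gamma<\min\{1,2\min_\Sigma\chi\}$.
\end{thm}

The proof in \cite{cm} follows the scheme of Djadli and Malchiodi \cite{dm,dj}. Cut-off functions and a spectral decomposition turn the inequalities of Moser and Troyanov \cite{tr} into an improved inequality of Chen--Li type \cite{cl}. Low sublevels are projected onto $\X$ one stratum at a time. A map in the other direction is built by interpolating between regular and singular bubbles. Struwe's monotonicity method \cite{st} and the compactness theorem of \cite{bt,bmo} then give a solution.

Parts of this scheme have shorter versions. Battaglia, Jevnikar, Malchiodi and Ruiz \cite{bjmr} obtained the projection, in the unweighted case, from the fact that barycenter spaces are Euclidean neighborhood retracts; for this they used a cell structure due to Kallel. Lucia's deformation lemma \cite{luc} can replace Struwe's method, as it does in \cite{bama}. The degree formula of Chen and Lin \cite{chl} gives another route to existence, but only when the degree is nonzero.

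The closest recent works concern other operators. Ahmedou, Tang and Wang \cite{atw} and Ahmedou, Hu, Wang and Zhang \cite{ahwz} study the singular Dirichlet problem for the $N$-Laplacian. The latter paper uses entropy duality and contains the analogue of Theorem \ref{main}. For the singular Paneitz equation, Ahmedou, Wu and Zhang \cite[\S7.3]{awz} use Green potentials, entropy and a neighborhood retraction onto weighted barycenters. Ahmedou and Ndiaye \cite[Lemma 5.6]{an} embed unweighted barycenters by their moments and then use semialgebraic geometry. We claim no priority for these devices. The duality between Dirichlet energy and entropy, which lies behind Sections 2 and 4, is classical \cite{clmp,ki,calo}.

We keep the outline of \cite{cm} and replace each of its main steps by a short direct argument.

In Section 2 we derive the improved inequality from a Brezis--Merle estimate \cite{bm} by completing a square. Neither cut-off functions nor the sharp inequalities of Moser and Troyanov are needed.

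In Section 3 we contract $\X$ locally by an explicit homotopy. A textbook criterion of Borsuk then gives the projection, without any decomposition into cells or strata.

In Section 4 the test functions are potentials of measures and depend linearly on the barycenter. Each atom is spread over a fixed amount of $\hh\,dV_g$, so the scale adapts to the singular points by itself. The energy estimate reduces to the Cauchy--Schwarz inequality.

In Section 5 we deform sublevels by finitely many steps of the fixed point iteration for \eqref{mod}, raising the parameter slightly at each step. For a fixed parameter, the decrease of energy along such iterations is well known \cite{tw,pl,ru}, and varying the parameter is Struwe's idea. We have not seen the two combined as in Lemma \ref{deform}, which replaces both the monotonicity method and Lucia's lemma. The compactness theorem is only quoted in \cite{cm}. We include its standard proof, which is short once Section 2 is available.

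\medskip

\noindent\textsl{Notations and standard facts.}
We write $d$ for the Riemannian distance and $B_r(x)$ for open balls. A ball is \emph{clean} if its closure contains no $p_j$ other than possibly its center. The compact metrizable space of probability measures on $\Sigma$ is denoted by $\PP$. The space $\HH$ consists of the functions in $H^1(\Sigma,g)$ with zero mean, with scalar product $\langle u,v\rangle=\int_\Sigma\nabla u\cdot\nabla v\,dV_g$ and norm $\|\cdot\|$. Positive constants $C$ may change from line to line.

The Green function is symmetric, smooth off the diagonal, and satisfies (see \cite[Chapter 4]{aub})
\begin{equation}\label{green}
\Big|G(x,y)-\frac1{2\pi}\log\frac1{d(x,y)}\Big|\le C,\qquad |\nabla_xG(x,y)|\le\frac{C}{d(x,y)}.
\end{equation}
Hence $G\ge-C$, and $\hh$ is comparable to $\prod_jd(\cdot,p_j)^{2\alpha_j}$. In particular $\hh\ge1/C$, and $\hh\in L^q$ for some $q>1$. For a finite positive measure $\mu$ put
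\[
G\mu=\int_\Sigma G(\cdot,y)\,d\mu(y),\qquad D(\mu)=\int_\Sigma G\mu\,d\mu.
\]
If $\mu$ has a density in $L^q$ with $q>1$, then $G\mu\in\HH\cap W^{2,q}$ depends continuously and linearly on that density, and
\begin{equation}\label{pair}
\langle G\mu,v\rangle=\int_\Sigma v\,d\mu\quad(v\in\HH),\qquad \|G\mu\|^2=D(\mu).
\end{equation}
Let $d\nu=\hh\,dV_g$. For $u\in\HH$ and $s>0$ define
\[
W(u)=\log\int_\Sigma e^{2u}\,d\nu,\qquad \mu_u=e^{2u-W(u)}\nu\in\PP,\qquad A(u)=G\mu_u,\qquad
I_s(u)=\frac{\|u\|^2}{s}-W(u).
\]
Thus $\rho I_\rho$ is the functional of \cite{cm}, and $I_s(u)$ is non-increasing in $s$. By Trudinger's embedding \cite[Theorem 2.46]{aub}, if $u_n\rightharpoonup u$ in $\HH$ then $e^{2u_n}\to e^{2u}$ in every $L^p$ with $p<\infty$. So $W$ and $u\mapsto\mu_u$ are continuous, and
\begin{equation}\label{cpt}
u_n\rightharpoonup u\ \text{ in }\HH\quad\Longrightarrow\quad A(u_n)\to A(u)\ \text{ in }\HH.
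\end{equation}
Equation \eqref{mod} with parameter $s$ reads $v=sA(v)$. Its solutions are smooth away from the $p_j$ and lie in $W^{2,q}$ whenever $q>1$ and $q(1-\min\chi)<1$. The Sobolev embedding then gives the H\"older regularity in Theorem \ref{main}, so only existence has to be proved.

From now on $\rho\notin\mathfrak S$ is fixed. Admissible sets have at most $k$ points, for some integer $k\geq1$, so $\chi$ takes finitely many values on them. Therefore
\[
\rho_*:=\max\{4\pi\chi(J):\ J\text{ admissible, possibly empty}\}<\rho.
\]

\section{An improved inequality}

We begin with a weighted form of the estimate of Brezis and Merle \cite{bm}, proved by their method.

\begin{lem}\label{bm}
Let $B$ be a clean ball centered at $x$, and let $0<\beta<4\pi\chi(x)$. There are $q>1$ and $C$ such that
\[
\|\hh\,e^{\beta G\mu}\|_{L^q(B)}\le C\qquad\text{for all }\mu\in\PP.
\]
\end{lem}

\begin{proof}
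Put $\alpha=\chi(x)-1\le0$ and $\kappa=\frac{\beta}{2\pi}-2\alpha$, so that $0<\kappa<2$. For $z\in B$ and $y\in\Sigma$, \eqref{green} gives
\[
\hh(z)e^{\beta G(z,y)}\le C\,d(z,x)^{2\alpha}d(z,y)^{-\beta/2\pi}\le C\big(d(z,x)^{-\kappa}+d(z,y)^{-\kappa}\big).
\]
For $1<q<2/\kappa$ the right side is bounded in $L^q(B)$, uniformly in $y$. By Jensen's inequality $e^{\beta G\mu}\le\int e^{\beta G(\cdot,y)}\,d\mu(y)$, and Minkowski's inequality concludes the proof.
\end{proof}

The next lemma is the inequality of Chen--Li type that we need.

\begin{lem}\label{improved}
Let $B_1,\dots,B_l$ be clean balls with disjoint closures, whose centers $x_i$ satisfy $4\pi\sum_i\chi(x_i)>\rho$. For every $c>0$, the functional $I_\rho$ is bounded from below on
\[
\{u\in\HH:\ \mu_u(B_i)\ge c\ \text{ for all } i\}.
\]
\end{lem}

\begin{proof}
Choose $\beta_i\in(0,4\pi\chi(x_i))$ with $\sum_i\beta_i=\rho$. Let $\mu_i\in\PP$ be the normalized restriction of $\mu_u$ to $B_i$. On $B_i$ we have $\nu=\mu_u(B_i)\,e^{W(u)-2u}\mu_i$. Lemma \ref{bm} and Jensen's inequality give
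\[
C\ge\int_{B_i}e^{\beta_iG\mu_i}\,d\nu\ge c\int e^{\beta_iG\mu_i+W(u)-2u}\,d\mu_i
\ge c\,\exp\Big(\beta_iD(\mu_i)+W(u)-2\int u\,d\mu_i\Big).
\]
Take logarithms, multiply by $\beta_i$ and sum over $i$. Put $\theta=\sum_i\beta_i\mu_i$. Since $G$ is bounded on $B_i\times B_j$ for $i\ne j$, we have $D(\theta)\le\sum_i\beta_i^2D(\mu_i)+C$. Hence, by \eqref{pair},
\[
\rho W(u)\le2\int u\,d\theta-D(\theta)+C=\|u\|^2-\|u-G\theta\|^2+C\le\|u\|^2+C.\qedhere
\]
\end{proof}

\section{Mapping sublevels of $I_\rho$ into $\X$}

We first record that admissibility passes to limits.

\begin{lem}\label{closed}
Let $J_n$ be nonempty admissible sets. After passing to a subsequence, there is an admissible set $J$ such that every neighborhood of $J$ contains $J_n$ for large $n$. In particular $\X$ is compact.
\end{lem}

\begin{proof}
We may assume that $J_n$ consists of $l\le k$ distinct points $x_1^n,\dots,x_l^n$, with $x_i^n\to x_i$. Let $J=\{x_1,\dots,x_l\}$. Every point has a punctured neighborhood on which $\chi$ equals its maximum value $1$. So $\chi(x_i)\le\chi(x_i^n)$ for large $n$, and $\chi(J)\le\chi(J_n)$. Any limit of probability measures supported in $J_n$ is supported in $J$, so $\X$ is closed in $\PP$.
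\end{proof}

We use Borsuk's criterion in the following form \cite[Theorem A.7]{hat}. \emph{A compact set $K\subset\mathbb R^N$ is a retract of one of its neighborhoods if, for each $x\in K$, every neighborhood $V$ of $x$ in $K$ contains a neighborhood of $x$ whose inclusion in $V$ is null-homotopic.}

\begin{lem}\label{retract}
There are an open set $U\subset\PP$ containing $\X$ and a continuous retraction $\Pi:U\to\X$. If $\X$ is empty, we take $U$ empty.
\end{lem}

\begin{proof}
Let $\sigma\in\X$ have support $\{x_1,\dots,x_l\}$. Choose $r$ so that the balls $B_{3r}(x_i)$ are clean, disjoint geodesic discs. Shrinking radially, we obtain a homotopy $f_t:\Sigma\to\Sigma$ with $f_0=\mathrm{Id}$ and $f_1(B_r(x_i))=\{x_i\}$, which fixes the $x_i$ and all points outside the balls $B_{2r}(x_i)$. It fixes every $p_j$, so $\chi\circ f_t\le\chi$. Hence the push-forward $(f_t)_*$ maps $\X$ into itself.

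The measures $\tau\in\X$ with $\tau(B_r(x_i))>0$ for all $i$ form an open neighborhood of $\sigma$. For such $\tau$, the support of $(f_1)_*\tau$ contains that of $\sigma$, so the segment from $(f_1)_*\tau$ to $\sigma$ lies in $\X$. Following first $(f_t)_*\tau$ and then this segment, we contract the neighborhood to $\sigma$ inside $\X$, keeping $\sigma$ fixed. By compactness of the time interval, the paths starting close enough to $\sigma$ stay in any given neighborhood of $\sigma$. This is the local condition in Borsuk's criterion.

Now embed $\Sigma$ in a Euclidean space, and let $M:\PP\to\mathbb R^N$ be the continuous map that lists the integrals of all monomials of degree at most $2k$. The difference of two elements of $\X$ is supported on at most $2k$ points, and polynomials of degree at most $2k$ take arbitrary values on such a set. So $M$ is injective on the compact space $\X$, and maps it homeomorphically onto $K=M(\X)$. Borsuk's criterion gives a retraction $P$ of an open set $O\subset\mathbb R^N$ onto $K$. Take $U=M^{-1}(O)$ and $\Pi=(M|_{\X})^{-1}\circ P\circ M$.
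\end{proof}

\begin{pro}\label{proj}
There is $L>0$ such that $\mu_u\in U$ whenever $I_\rho(u)\le-L$. Thus $\Psi(u)=\Pi(\mu_u)$ defines a continuous map $\Psi:\{I_\rho\le-L\}\to\X$.
\end{pro}

\begin{proof}
Otherwise there are $u_n$ with $I_\rho(u_n)\to-\infty$ and $\mu_{u_n}\rightharpoonup\mu\notin U$. Since $\mu\notin\X$, its support contains a finite set $J$ with $4\pi\chi(J)\ge\rho$. The inequality is strict because $\rho\notin\mathfrak S$. Take clean balls $B_i$ with disjoint closures, centered at the points of $J$. Then $\liminf_n\mu_{u_n}(B_i)\ge\mu(B_i)>0$ for each $i$, which contradicts Lemma \ref{improved}.
\end{proof}

\section{Mapping $\X$ into sublevels of $I_a$}

In this section $\X$ is nonempty, so $\rho_*>0$, and we fix $a\in(\rho_*,\rho)$. For small $\e>0$ and $x\in\Sigma$, choose $r=r_\e(x)$ so that
\[
\theta_x=\frac1\e\Big(1-\frac{d(x,\cdot)}{r}\Big)_+\nu
\]
is a probability measure. The mass of the right side is continuous in $(x,r)$ and increases strictly with $r$ from $0$ to $\nu(\Sigma)/\e$. So $r_\e(x)$ exists, is unique, and is continuous in $x$.

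Since $\hh\ge1/C$ and $\hh\ge d(\cdot,p_j)^{2\alpha_j}/C$, we have $\nu(B_t(x))\ge t^{2\chi(x)}/C$ for all $x\in\Sigma$ and $t\le1$. On the other hand $\nu(B_{r/2}(x))\le2\e$. Hence, for small $\e$ and with $C$ independent of $x$ and $\e$,
\begin{equation}\label{radius}
r_\e(x)\le C\e^{1/(2\chi(x))}\le C\sqrt\e.
\end{equation}
For $\sigma\in\X$ define
\[
\theta_\sigma=\int_\Sigma\theta_x\,d\sigma(x),\qquad \Phi_\e(\sigma)=a\,G\theta_\sigma.
\]
The density $d\theta_x/d\nu$ is a continuous function on $\Sigma\times\Sigma$. So $d\theta_\sigma/d\nu$ depends continuously on $\sigma$ in the uniform norm, and $\Phi_\e:\X\to\HH$ is continuous.

\begin{pro}\label{test}
If $\e$ is small enough, then for all $\sigma\in\X$ and $t\in[0,1]$
\[
I_a(\Phi_\e(\sigma))\le-L\qquad\text{and}\qquad(1-t)\sigma+t\mu_{\Phi_\e(\sigma)}\in U.
\]
\end{pro}

\begin{proof}
Write $\sigma=\sum_it_i\delta_{x_i}$ with distinct $x_i$ and $t_i>0$, and put $\varphi=\Phi_\e(\sigma)$. The support of $\theta_x$ has diameter at most $2r_\e(x)$. By \eqref{green} and \eqref{radius},
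\[
D(\theta_x)\ge\frac{\log(1/\e)}{4\pi\chi(x)}-C.
\]
The mixed terms in $D(\theta_\sigma)$ are bounded from below, since $G\ge-C$. The Cauchy--Schwarz inequality gives $1\le\big(\sum_it_i^2/\chi(x_i)\big)\big(\sum_i\chi(x_i)\big)$. Therefore
\[
D(\theta_\sigma)\ge\frac{\log(1/\e)}{4\pi}\sum_i\frac{t_i^2}{\chi(x_i)}-C\ge\frac{\log(1/\e)}{\rho_*}-C.
\]
Since $\nu\ge\e\,\theta_\sigma$, Jensen's inequality gives
\[
W(\varphi)\ge\log\e+2\int\varphi\,d\theta_\sigma=\log\e+2aD(\theta_\sigma).
\]
Finally $\|\varphi\|^2=a^2D(\theta_\sigma)$, so that
\begin{equation}\label{low}
I_a(\varphi)\le\log\frac1\e-aD(\theta_\sigma)\le\Big(1-\frac a{\rho_*}\Big)\log\frac1\e+C.
\end{equation}
The right side tends to $-\infty$ as $\e\to0$, and the first claim follows.

Suppose that the second claim fails along a sequence $\e_n\to0$, for some $\sigma_n$ and $t_n$. Put $\varphi_n=\Phi_{\e_n}(\sigma_n)$. We may assume that $(1-t_n)\sigma_n+t_n\mu_{\varphi_n}\rightharpoonup\tau\notin U$. Let $J$ be given by Lemma \ref{closed} for the supports of the $\sigma_n$, and let $O\subset\Sigma$ be an open set whose closure misses $J$. For large $n$ we have $\sigma_n(O)=0$, and by \eqref{radius} the support of $\theta_{\sigma_n}$ stays a fixed distance away from $O$. Thus $\varphi_n\le C$ on $O$, while $W(\varphi_n)\ge-I_a(\varphi_n)\to\infty$ by \eqref{low}. Hence $\mu_{\varphi_n}(O)\to0$ and $\tau(O)=0$. So $\tau$ is supported in $J$, and $\tau\in\X\subset U$, a contradiction.
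\end{proof}

\section{Existence of solutions}

The proof of Theorem \ref{main} is completed in three steps.

\medskip

\noindent\textbf{1. A finite deformation.}
Jensen's inequality and \eqref{pair} give, for $u,v\in\HH$,
\[
W(v)-W(u)=\log\int e^{2(v-u)}\,d\mu_u\ge2\langle A(u),v-u\rangle.
\]
Equivalently, for every $s>0$,
\begin{equation}\label{step}
I_s(v)\le I_s(u)+\frac1s\Big(\|v-sA(u)\|^2-\|u-sA(u)\|^2\Big).
\end{equation}
So passing from $u$ to $sA(u)$ lowers the energy by a definite amount on bounded sets that contain no solution. Where $u$ is large, we lower the energy by raising $s$ instead.

\begin{lem}\label{deform}
Let $0<a<\rho$, and suppose that $u=sA(u)$ has no solution for any $s\in[a,\rho]$. For every $\Lambda>0$ there is a homotopy $\eta_t:\HH\to\HH$ with $\eta_0=\mathrm{Id}$ such that, for all $u\in\HH$ and $t\in[0,1]$,
\[
I_\rho(\eta_t(u))\le I_a(u),\qquad I_\rho(\eta_1(u))\le I_a(u)-\Lambda.
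\]
\end{lem}

\begin{proof}
Put $\delta=1/a-1/\rho$ and
\[
\kappa=\inf\Big\{\frac1s\|u-sA(u)\|^2:\ s\in[a,\rho],\ \delta\|u\|^2\le\Lambda\Big\}.
\]
Then $\kappa>0$, since otherwise a weak limit of a minimizing sequence would be a solution, by \eqref{cpt}. Choose an integer $N\ge\Lambda/\kappa$, and define $a=s_0<\dots<s_N=\rho$ by $1/s_i=1/a-i\delta/N$. Given $u$, set
\[
u_0=u,\qquad u_i=s_iA(u_{i-1})\quad(1\le i\le N).
\]
By \eqref{step},
\[
I_{s_i}(u_i)\le I_{s_{i-1}}(u_{i-1})-\frac\delta N\|u_{i-1}\|^2-\frac1{s_i}\|u_{i-1}-u_i\|^2\le I_{s_{i-1}}(u_{i-1})-\frac\Lambda N.
\]
Indeed, either $\delta\|u_{i-1}\|^2>\Lambda$, or $\|u_{i-1}-u_i\|^2/s_i\ge\kappa\ge\Lambda/N$. Summing over $i$ gives $I_\rho(u_N)\le I_a(u)-\Lambda$.

Let $\eta_t(u)$ be the polygonal path with $\eta_{i/N}(u)=u_i$. It is continuous in $(t,u)$ because $A$ is continuous. For $v$ on its $i$-th segment, \eqref{step} gives
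\[
I_\rho(v)\le I_{s_i}(v)\le I_{s_i}(u_{i-1})\le I_{s_{i-1}}(u_{i-1})\le I_a(u).\qedhere
\]
\end{proof}

\noindent\textbf{2. Existence for nearby parameters.}

\begin{pro}\label{near}
Suppose that $\X$ is not contractible. For every $a\in(\rho_*,\rho)$, the equation $u=sA(u)$ has a solution for some $s\in[a,\rho]$.
\end{pro}

\begin{proof}
Suppose not. If $\X$ is empty, then $I_\rho$ is bounded from below by Proposition \ref{proj}. This contradicts Lemma \ref{deform} for large $\Lambda$.

Otherwise take $\Phi=\Phi_\e$ as in Proposition \ref{test}. By compactness we can choose $\Lambda>0$ such that $I_a(t\Phi(\sigma))\le\Lambda-L$ for all $\sigma\in\X$ and $t\in[0,1]$. Let $\eta_t$ be given by Lemma \ref{deform}. The three homotopies
\[
\Pi\big((1-t)\sigma+t\mu_{\Phi(\sigma)}\big),\qquad
\Psi\big(\eta_t(\Phi(\sigma))\big),\qquad
\Psi\big(\eta_1((1-t)\Phi(\sigma))\big)
\]
are well defined, the first by Proposition \ref{test} and the other two because the arguments of $\Psi$ lie in $\{I_\rho\le-L\}$. In succession they join the identity of $\X$ to the constant map $\Psi(\eta_1(0))$. So $\X$ is contractible, a contradiction.
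\end{proof}

\noindent\textbf{3. Passage to the limit.}
Proposition \ref{near} provides $s_n\to\rho$ and $u_n\in\HH$ with $u_n=s_nA(u_n)$. If a subsequence is bounded in $\HH$, then by \eqref{cpt} any of its weak limits solves $v=\rho A(v)$. Theorem \ref{main} therefore follows from the next result, which is due to Bartolucci--Tarantello \cite{bt} and Bartolucci--Montefusco \cite{bmo}. The proof is the usual combination of the Brezis--Merle argument and the Pohozaev identity.

\begin{pro}\label{compact}
If $s_n\to\rho\notin\mathfrak S$ and $u_n=s_nA(u_n)$, then a subsequence of $(u_n)$ is bounded in $\HH$.
\end{pro}

\begin{proof}
Put $\omega_n=s_n\mu_{u_n}$, so that $u_n=G\omega_n\ge-C$ and $W(u_n)\ge-C$. We may assume that $\omega_n\rightharpoonup\omega$, a measure of mass $\rho$. The set $S=\{x:\omega(\{x\})\ge2\pi\chi(x)\}$ is finite.

\smallskip
\emph{Bounds away from $S$.} Let $x\notin S$. Choose a clean ball $B_{2r}(x)$ and $\beta<4\pi\chi(x)$ such that $2\omega_n(B_{2r}(x))\le\beta$ for large $n$. Let $\mu_n\in\PP$ be the normalized restriction of $\omega_n$ to this ball. By \eqref{green}, $2u_n\le\beta G\mu_n+C$ on $B_r(x)$. By Lemma \ref{bm}, the functions $\hh e^{2u_n}$, and hence the densities of the $\omega_n$, are bounded in $L^q(B_r(x))$ for some $q>1$. It follows from H\"older's inequality that $u_n=G\omega_n$ is locally bounded on $\Sigma\setminus S$, uniformly in $n$.

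If $S$ is empty, a finite covering bounds the densities in $L^q(\Sigma)$ for some $q>1$. Then $(u_n)$ is bounded in $\HH$, as required. We assume that $S\ne\emptyset$ and derive a contradiction.

\smallskip
\emph{The limit is supported in $S$.} Fix $x\in S$. Since $G$ is lower semicontinuous and bounded from below,
\[
\liminf_nu_n\ge G\omega\ge\chi(x)\log\frac1{d(\cdot,x)}-C.
\]
Thus $\liminf_n\hh e^{2u_n}\ge d(\cdot,x)^{-2}/C$, which is not integrable. By Fatou's lemma $W(u_n)\to\infty$. Together with the local bounds on $u_n$, this shows that $\omega$ is supported in $S$. It also shows that the densities of the $\omega_n$ tend to zero locally uniformly on $\Sigma\setminus(S\cup\{p_1,\dots,p_m\})$. By \eqref{green}, $u_n\to G\omega$ in $C^1_{\rm loc}$ on this set.

\smallskip
\emph{The masses.} Fix $x\in S$ and put $b=\omega(\{x\})>0$. Take isothermal coordinates $z$ centered at $x$, and write $dV_g=\lambda\,dz$ and $\omega_n=F_n\,dz$. In these coordinates $G(\cdot,x)+\frac1{2\pi}\log|z|$ has smooth Laplacian, hence is smooth. So, with Euclidean derivatives,
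\[
-\Delta u_n=F_n-s_n\lambda,\qquad F_n=c_n|z|^{2\chi(x)-2}K(z)e^{2u_n},\qquad \nabla G\omega=-\frac b{2\pi}\frac z{|z|^2}+O(1),
\]
where the $c_n$ are constants and $K$ is smooth and positive. Multiplying the equation by $z\cdot\nabla u_n$ and integrating over a small disc gives
\begin{multline*}
r\int_{|z|=r}\Big(\frac12|\nabla u_n|^2-(\partial_ru_n)^2-\frac12F_n\Big)\\
=-\int_{|z|<r}\Big(\chi(x)+\frac12z\cdot\nabla\log K\Big)F_n-s_n\int_{|z|<r}\lambda\,z\cdot\nabla u_n.
\end{multline*}
To justify this at the origin, remove the disc $\{|z|<t\}$. The extra boundary terms are at most $Ct\int_{|z|=t}(|\nabla u_n|^2+F_n)$. This tends to zero along some sequence $t\to0$, because $|\nabla u_n|^2+F_n$ is integrable.

By \eqref{green}, $\nabla u_n$ is bounded in $L^1$, so the last term of the identity is $O(r)$ uniformly in $n$. Letting $n\to\infty$ and then $r\to0$, we obtain $-b^2/(4\pi)=-\chi(x)b$, that is, $b=4\pi\chi(x)$. Summing over $S$ gives $\rho=4\pi\chi(S)\in\mathfrak S$, a contradiction.
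\end{proof}

\section{Final remarks}

The sign of the weights is used in Sections 2--4, through $\chi\le1$ and $\hh\ge1/C$, and we make no claim for positive weights. Lemma \ref{deform} does not depend on the equation: it holds for any convex $C^1$ functional $W$ on a Hilbert space, provided $A=\frac12\nabla W$ satisfies \eqref{cpt}.

As in \cite{cm}, the proof does not require, or show, that low sublevels are homotopy equivalent to $\X$. Examples of non-contractible spaces $\X$ are given in \cite[Section 6]{cm}, and the parameters for which $\X$ is contractible were determined by Carlotto \cite{car}.

\small
\begin{thebibliography}{99}

\bibitem{ahwz}\textsc{M. Ahmedou, Z. Hu, H. Wang, L. Zhang}, \textit{Weighted barycenter sets and singular $N$-mean field equations with arbitrary exponents}, arXiv:2611.38869.

\bibitem{an}\textsc{M. Ahmedou, C. B. Ndiaye}, \textit{Morse theory for the resonant Paneitz equation in dimension four}, arXiv:2612.01992.

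\bibitem{atw}\textsc{M. Ahmedou, Z. Tang, H. Wang}, \textit{Topological degree for singular $N$-mean field equations}, arXiv:2610.20281.

\bibitem{awz}\textsc{M. Ahmedou, L. Wu, L. Zhang}, \textit{Morse theory and a degree formula for the resonant singular Paneitz equation on four-manifolds}, arXiv:2611.34406.

\bibitem{aub}\textsc{T. Aubin}, \textit{Some Nonlinear Problems in Riemannian Geometry}, Springer, Berlin, 1998.

\bibitem{bmo}\textsc{D. Bartolucci, E. Montefusco}, \textit{Blow-up analysis, existence and qualitative properties of solutions of the two-dimensional Emden--Fowler equation with singular potential}, Math. Meth. Appl. Sci. \textbf{30} (2007), 2309--2327.

\bibitem{bt}\textsc{D. Bartolucci, G. Tarantello}, \textit{Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. \textbf{229} (2002), 3--47.

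\bibitem{bjmr}\textsc{L. Battaglia, A. Jevnikar, A. Malchiodi, D. Ruiz}, \textit{A general existence result for the Toda system on compact surfaces}, with an appendix by S. Kallel, Adv. Math. \textbf{285} (2015), 937--979.

\bibitem{bama}\textsc{L. Battaglia, A. Malchiodi}, \textit{Existence and non-existence results for the $SU(3)$ singular Toda system on compact surfaces}, J. Funct. Anal. \textbf{270} (2016), 3750--3807.

\bibitem{bm}\textsc{H. Brezis, F. Merle}, \textit{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{clmp}\textsc{E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti}, \textit{A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description}, Comm. Math. Phys. \textbf{143} (1992), 501--525.

\bibitem{calo}\textsc{E. Carlen, M. Loss}, \textit{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. \textbf{2} (1992), 90--104.

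\bibitem{car}\textsc{A. Carlotto}, \textit{On the solvability of singular Liouville equations on compact surfaces of arbitrary genus}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1237--1256.

\bibitem{cm}\textsc{A. Carlotto, A. Malchiodi}, \textit{Weighted barycentric sets and singular Liouville equations on compact surfaces}, J. Funct. Anal. \textbf{262} (2012), 409--450; arXiv:1105.2363.

\bibitem{chl}\textsc{C. C. Chen, C. S. Lin}, \textit{Mean field equation of Liouville type with singular data: topological degree}, Comm. Pure Appl. Math. \textbf{68} (2015), 887--947.

\bibitem{cl}\textsc{W. Chen, C. Li}, \textit{Prescribing Gaussian curvatures on surfaces with conical singularities}, J. Geom. Anal. \textbf{1} (1991), 359--372.

\bibitem{dj}\textsc{Z. Djadli}, \textit{Existence result for the mean field problem on Riemann surfaces of all genuses}, Commun. Contemp. Math. \textbf{10} (2008), 205--220.

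\bibitem{dm}\textsc{Z. Djadli, A. Malchiodi}, \textit{Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. \textbf{168} (2008), 813--858.

\bibitem{hat}\textsc{A. Hatcher}, \textit{Algebraic Topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{ki}\textsc{M. K.-H. Kiessling}, \textit{Statistical mechanics of classical particles with logarithmic interactions}, Comm. Pure Appl. Math. \textbf{46} (1993), 27--56.

\bibitem{luc}\textsc{M. Lucia}, \textit{A deformation lemma with an application to a mean field equation}, Topol. Methods Nonlinear Anal. \textbf{30} (2007), 113--138.

\bibitem{pl}\textsc{Pham Dinh Tao, Le Thi Hoai An}, \textit{Convex analysis approach to d.c. programming: theory, algorithms and applications}, Acta Math. Vietnam. \textbf{22} (1997), 289--355.

\bibitem{ru}\textsc{Y. A. Rubinstein}, \textit{Some discretizations of geometric evolution equations and the Ricci iteration on the space of K\"ahler metrics}, Adv. Math. \textbf{218} (2008), 1526--1565.

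\bibitem{st}\textsc{M. Struwe}, \textit{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. \textbf{160} (1988), 19--64.

\bibitem{tr}\textsc{M. Troyanov}, \textit{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. \textbf{324} (1991), 793--821.

\bibitem{tw}\textsc{B. Turkington, N. Whitaker}, \textit{Statistical equilibrium computations of coherent structures in turbulent shear layers}, SIAM J. Sci. Comput. \textbf{17} (1996), 1414--1433.

\end{thebibliography}
\end{document}
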